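\documentclass[3p]{elsarticle}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{tab}{Table}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\zr}{\ltimes}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\simil}{\mathfrak{sim}}
\newcommand{\su}{\mathfrak{su}}
\def\u{\mathfrak{u}}
\def\sp{\mathfrak{sp}}
\def\P{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\begin{frontmatter}

\title{Holonomy of closed Einstein Lorentzian manifolds}
\author{Claude}
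\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the holonomy algebra $\g$ of a closed Einstein Lorentzian manifold of dimension $n+2$ preserve an isotropic line. We prove that the manifold is Ricci-flat and that $\g$ annihilates this line. In the locally indecomposable case it follows that $\g=\h\zr\Real^n$, where $\h\subset\so(n)$ is a sum of algebras from the list $\so(r)$, $\su(m)$, $\sp(m)$, $G_2$, $\spin(7)$. Conversely, for $n\geq2$ we construct a closed Ricci-flat manifold for every such $\h$ with at most one summand $\so(r)$. This completes the classification of the special holonomy algebras of closed Einstein Lorentzian manifolds for irreducible $\h$, in dimensions up to seven, and in the presence of local parallel spinors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The holonomy algebra $\g$ of a locally indecomposable Lorentzian manifold of dimension $n+2$ is either $\so(1,n+1)$, or it lies in the stabilizer $\simil(n)=(\Real\oplus\so(n))\zr\Real^n$ of an isotropic line. The algebras of the second kind, called special, were classified in \cite{BB-I,Leistner,Gal5}. Galaev's computation of the spaces $\P(\h)$ in \cite{GalP} was aimed at the Einstein equation $\Ric=\Lambda g$, and in \cite{GalE} he used it to find the special holonomy algebras of Einstein manifolds. His list has three families: algebras $(\Real\oplus\h)\zr\Real^n$ with $\Lambda\neq0$, algebras of the same form with $\Lambda=0$, and algebras $\h\zr\Real^n$ with $\Lambda=0$. The metrics that realize them are local.

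In Riemannian geometry the local classification was followed by the question which algebras occur on closed, i.e. compact and boundaryless, Einstein manifolds. The answer for the special Ricci-flat holonomies is due to Yau, Beauville and Joyce \cite{Yau,Beauville,Joyce}. The present paper deals with the same question in Lorentzian signature.

Several related results are known. L\"arz \cite{Larz} constructed closed Lorentzian manifolds with special holonomy on circle bundles, see also the survey \cite{Baum}. Closed manifolds with a parallel light-like vector field are geodesically complete by a theorem of Mehidi and Zeghib \cite{MZ}. Leistner and Schliebner \cite{LS} showed that closed Ricci-flat pp-waves are plane waves. Light-like parallel spinors are related to curves of Ricci-flat Riemannian metrics in \cite{AKM,AGK}. As far as we know, it has not been decided whether the first two families occur on closed manifolds, and closed Ricci-flat manifolds with holonomy algebra $\so(n)\zr\Real^n$, $G_2\zr\Real^7$ or $\spin(7)\zr\Real^8$ have not been constructed.

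We show that the first two families never occur on closed manifolds. No completeness is assumed. For $\Lambda\neq 0$ the reason is a short integral formula. For $\Lambda=0$ this formula is empty, and we use instead the recurrence of a light-like flow defined by the curvature. On the other hand, every algebra of the third family is realized on a closed Ricci-flat manifold, provided that $\h$ has at most one summand $\so(r)$. For example, for each $n\geq 3$ the metric
\begin{equation}\label{intro}
2dudv+dx^2+\sum_{k=2}^{n}dy_k^2+2e^{-x}\sum_{k=2}^{n-1}\cos y_k\,dy_{k+1}du+\frac{n-2}{4}e^{-2x}du^2
\end{equation}
descends to a closed manifold, is Ricci-flat, and has the holonomy algebra $\so(n)\zr\Real^n$. The corresponding Riemannian question, whether a closed Ricci-flat manifold can have the holonomy algebra $\so(n)$, is a well-known problem.

We leave one case of special holonomy undecided, namely that of two or more summands $\so(r)$. It first arises in dimension eight. The irreducible algebra $\so(1,n+1)$ is not studied here. The results are stated in Section \ref{secres}, the metrics are constructed in Section \ref{secex}, and the obstruction is proved in Section \ref{secproof}.

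\section{Preliminaries: the curvature of a parallel isotropic line}\label{secpre}

All manifolds are smooth and connected. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$. Bivectors, 2-forms and skew-symmetric endomorphisms are identified by $(a\wedge b)X=g(a,X)b-g(b,X)a$. A dot denotes the action of an endomorphism on tensors as a derivation.

Let $\ell$ be a parallel distribution of isotropic lines on a Lorentzian manifold $(M,g)$. The distribution $\ell^\perp$ is parallel, and the {\it screen bundle} $S=\ell^\perp/\ell$ has a parallel positive definite metric. Its curvature is denoted by $R^S$. Its holonomy algebra $\h\subset\so(n)$ is the $\so(n)$-projection of $\g$. For a local nowhere vanishing section $p$ of $\ell$ we write
$$\alpha=g(p,\cdot),\qquad \nabla p=\theta\otimes p,\qquad \varphi=d\theta .$$
The 2-form $\varphi$ is the curvature of $\ell$ and does not depend on $p$. Let $\Phi$ be the corresponding endomorphism. The letter $q$ always denotes a light-like vector with $g(p,q)=1$.

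\begin{lemma}\label{lemphi} We have
\begin{equation}\label{Rp} R(X,Y)p=\varphi(X,Y)p,\qquad R(p,X)=\alpha(X)\Phi,\end{equation}
and the same identities connect the covariant derivatives of $R$ and $\varphi$. The form $\varphi$ vanishes on $\ell^\perp\times\ell^\perp$. There is a function $\lambda$ such that
$$\Ric(p,\cdot)=\varphi(p,\cdot)=\lambda\alpha,\qquad g(\varphi,\varphi)=-\lambda^2.$$
\end{lemma}

{\it Proof.} The first identity in \eqref{Rp} is the definition of curvature, and the second follows by the pair symmetry of $R$. Both may be differentiated, because $\ell$ is parallel. For $X,Y\in\ell^\perp$ the Bianchi identity and \eqref{Rp} give $R(X,Y)p=0$. Hence $\varphi=\alpha\wedge\gamma$ for a 1-form $\gamma$. Then $\varphi(p,\cdot)=-\gamma(p)\alpha$ and $g(\varphi,\varphi)=-\gamma(p)^2$. The trace of the first identity is $\Ric(X,p)=\varphi(p,X)$. \qed

\medskip

In particular, $\lambda=\Lambda$ on an Einstein manifold. The next lemma will be used to find the $\Real^n$-part of a holonomy algebra.

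\begin{lemma}\label{lemsplit} Let $(M,g)$ be simply connected, let $p$ be parallel, and let $\h$ be semisimple or zero. If $\g\neq\h\zr\Real^n$, then there is a parallel space-like subbundle $D\subset\ell^\perp$ that projects isomorphically onto a non-zero irreducible parallel subbundle $Z\subset S$. Let $\hat Z\subset\ell^\perp$ be the preimage of $Z$. Then:

{\rm (a)} $R(z,q,q,w)=0$ for all $z\in\hat Z$ and all $w\in\ell^\perp$ orthogonal to $\hat Z$;

{\rm (b)} if $Z$ has rank one, then $R(z,\cdot)=0$ for all $z\in\hat Z$;

{\rm (c)} if $R$ vanishes whenever all four arguments are in $\hat Z$, then $\h$ acts trivially on $Z$.
\end{lemma}

{\it Proof.} Let $E=\g\cap\Real^n$. Then $\g$ is given by a cocycle $\h\to\Real^n/E$. It is a coboundary by Whitehead's lemma, so that $\g=\h\zr E$ for a suitable choice of $q$. Any irreducible $\h$-submodule of $E^\perp\subset\Real^n$ is $\g$-invariant and defines $D$. The tensor $R$ is the sum of a curvature tensor on $D$ and one on $D^\perp$, and $R(p,\cdot)=0$. This implies (a), (b) and (c). \qed

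\medskip

We call $\h\subset\so(n)$ {\it admissible} if
$$\Real^n=\Real^{n_0}\oplus\Real^{n_1}\oplus\cdots\oplus\Real^{n_s},\qquad \h=\h_1\oplus\cdots\oplus\h_s,\qquad s\geq0,$$
where $\h_i$ acts only on $\Real^{n_i}$ and is one of
$$\so(r),\ r\geq3,\qquad \su(m)\subset\so(2m),\ \ \sp(m)\subset\so(4m),\ m\geq2,\qquad G_2\subset\so(7),\qquad\spin(7)\subset\so(8).$$
The summands $\so(r)$ are called {\it generic}. The following local statement is due to Galaev \cite{GalP,GalE}, see also \cite{ESI}. We recall the argument.

\begin{proposition}\label{proploc} If the holonomy algebra $\g$ of a locally indecomposable Ricci-flat Lorentzian manifold annihilates a light-like vector, then $n\geq2$ and $\g=\h\zr\Real^n$ with admissible $\h$.
\end{proposition}

{\it Proof.} Ricci-flat manifolds of dimension at most three are flat, so $n\geq2$. By \cite{Leistner}, $\h$ is a sum of irreducible Riemannian holonomy algebras $\h_i$. By the Ambrose--Singer theorem, $\h_i$ is spanned by the images of Ricci-flat curvature tensors of type $\h_i$ and of elements of the trace-free part $\P_0(\h_i)$ of $\P(\h_i)$. According to \cite{Al} and \cite[Table 1]{GalP}, these images are zero for $\so(2)$ and for the symmetric Berger algebras with $n_i\geq4$. For $\u(m)$ and $\sp(m)\oplus\sp(1)$ they lie in $\su(m)$ and $\sp(m)$, respectively. Thus $\h$ is admissible, and Lemma \ref{lemsplit} gives $\g=\h\zr\Real^n$. \qed

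\medskip

We will also need the Ricci tensor of a metric
\begin{equation}\label{Br} g=2dudv+h+2A\,du+H\,du^2,\end{equation}
where the Riemannian metric $h$, the 1-form $A$ and the function $H$ live on an $n$-dimensional manifold and depend on the parameter $u$. Here $p=\partial_v$ is parallel. Put $F=dA$ and $|F|^2=F_{ij}F^{ij}$, let $\Delta=\dv\grad$, and let a dot over a letter denote $\partial_u$. The metric \eqref{Br} is Ricci-flat if and only if \cite{G-P}
\begin{gather}
\Ric(h)=0,\qquad \nabla^jF_{ij}+\nabla^j\dot h_{ij}-\partial_i\tr\dot h=0,\label{E1}\\
\Delta H=\tfrac12|F|^2-\tfrac12|\dot h|^2-\partial_u\tr\dot h+2\dv\dot A.\label{E2}
\end{gather}
Along the hypersurfaces $u={\rm const}$ the connection on $S$ is the Levi-Civita connection of $h$. If $\dot h=0$, the whole connection on $S$ is $\nabla^h+\frac12du\otimes F$.

\section{Main result}\label{secres}

Recall that the curvature is called harmonic if $\dv R=0$. This holds for every Einstein metric.

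\begin{theorem}\label{th1} Let $(M,g)$ be a closed Lorentzian manifold with harmonic curvature. Then its holonomy algebra annihilates every isotropic line that it preserves. If $(M,g)$ is Einstein and such a line exists, then $(M,g)$ is Ricci-flat.
\end{theorem}

\begin{theorem}\label{th2} Let $\g\subset\simil(n)$.

{\rm 1.} If $\g$ is the holonomy algebra of a closed locally indecomposable Einstein Lorentzian manifold, then this manifold is Ricci-flat, $n\geq2$, and $\g=\h\zr\Real^n$ with admissible $\h$.

{\rm 2.} If $n\geq2$ and $\h\subset\so(n)$ is admissible with at most one generic summand, then $\h\zr\Real^n$ is the holonomy algebra of a closed Ricci-flat Lorentzian manifold of dimension $n+2$.

{\rm 3.} If, in addition, $\h\neq0$ has no generic summand, then this manifold may be chosen geodesically complete and with a global parallel light-like vector field.
\end{theorem}

Theorem \ref{th1} is proved in Section \ref{secproof}. Together with Proposition \ref{proploc} it gives part 1 of Theorem \ref{th2}. Parts 2 and 3 are proved in Section \ref{secex}. Table \ref{tab1} compares the result with the local list of \cite{GalE}.

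\begin{tab}\label{tab1} The special holonomy algebras of locally indecomposable Einstein Lorentzian manifolds.
$$\begin{array}{|c|c|c|c|}\hline
\Lambda&\g&\h&\text{on closed manifolds}\\\hline
\neq0&(\Real\oplus\h)\zr\Real^n&\text{any}&\text{never}\\\hline
0&(\Real\oplus\h)\zr\Real^n&\text{any}&\text{never}\\\hline
0&\Real^n,\ n\geq2&0&\text{yes}\\\hline
0&\h\zr\Real^n&\text{admissible, non-zero, no generic summand}&\text{yes, complete}\\\hline
0&\h\zr\Real^n&\text{admissible, one generic summand}&\text{yes}\\\hline
0&\h\zr\Real^n&\text{admissible, several generic summands}&\text{not decided}\\\hline
\end{array}$$
\end{tab}

The last row is empty if $\h$ is irreducible or if $\dim M\leq7$. It is also empty if $(M,g)$ admits local parallel spinors, since these exclude generic summands \cite{Leistner}. In these three situations Theorem \ref{th2} is a complete classification. Proposition \ref{propsol} below realizes an algebra from the last row whenever all but one of its generic summands are holonomy algebras of closed simply connected Ricci-flat Riemannian manifolds.

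Theorem \ref{th1} does not require indecomposability. Combining it with the Wu theorem \cite{Wu} and Proposition \ref{proploc}, we obtain the following.

\begin{corollary} The holonomy algebra of a closed Einstein Lorentzian manifold is the direct sum of a Riemannian holonomy algebra and of one of the algebras $0$, $\so(1,m)$ with $m\geq2$, or $\h\zr\Real^n$ with admissible $\h$. If $\Lambda\neq0$, only $\so(1,m)$ is possible. In dimension four the holonomy algebra is $0$, $\Real^2$ or $\so(1,3)$.
\end{corollary}

\section{The explicit form of some closed Ricci-flat metrics}\label{secex}

We use the following consequence of the theorems of Yau, Beauville and Joyce.

\medskip

$(*)$ {\it Let $\mathfrak k$ be one of $\su(m)$, $\sp(m)$ ($m\geq2$), $G_2$, $\spin(7)$. Then there is a closed simply connected manifold with $b_2>0$ carrying a smooth loop $h_t$ of Ricci-flat metrics of volume one with the holonomy algebra $\mathfrak k$, such that $\partial_th_t$ is never a Lie derivative of $h_t$.}

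\medskip

For $\su(m)$ take a smooth hypersurface of multidegree $(2,\dots,2)$ in $(\mathbb{CP}^1)^{m+1}$, and for $\sp(m)$ the Hilbert scheme of $m$ points on a K3 surface. In both cases $h^{1,1}\geq3$, and one takes the Ricci-flat metrics along a small circle of K\"ahler classes of volume one \cite{Yau,Beauville}. For $G_2$ and $\spin(7)$ there are simply connected examples with $b_2>0$ whose moduli spaces are smooth and of dimension greater than two \cite{Joyce}. Again one takes a small circle of metrics of volume one.

\subsection{Metrics on products of a torus bundle and a Riemannian manifold}

Choose $a>0$ such that $e^a$ is an eigenvalue of a matrix in ${\rm SL}(2,\Z)$. Then some lattice in the $(u,v)$-plane is invariant under ${\rm diag}(e^a,e^{-a})$. The translations by this lattice and the map
$$(u,v,x)\mapsto(e^au,e^{-a}v,x+a)$$
generate a group that acts freely and properly on $\Real^3$. The quotient $\Sigma$ is a torus bundle over the circle. It is one of the closed flat Lorentzian manifolds of Auslander and Markus \cite{AM}, with the metric $2dudv+dx^2$. What matters for us is that the 1-form
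$$\omega=e^{-x}du$$
also descends to $\Sigma$. It allows us to use harmonic functions of exponential growth on a closed manifold.

Let $Q=Q_1\times\cdots\times Q_s\times T^{n_0}$, where the $Q_i$ are closed simply connected irreducible Ricci-flat Riemannian manifolds and $T^{n_0}$ is the flat torus with $2\pi$-periodic coordinates $z_j$. The numbers $s$ and $n_0$ may be zero. Rescale each $Q_i$ so that it carries a function $\psi_i\neq0$ with $\Delta\psi_i=-4\psi_i$. Let $h_Q$ be the product metric, let $\h_Q$ be its holonomy algebra, and put
$$\psi=\sum_i\psi_i+\sum_j\cos 2z_j .$$

\begin{proposition}\label{propsol} Let $r\geq3$, and let $y_2,\dots,y_r$ be $2\pi$-periodic coordinates on $T^{r-1}$. The metric
$$g=2dudv+dx^2+\sum_{k=2}^rdy_k^2+h_Q+2\omega\sum_{k=2}^{r-1}\cos y_k\,dy_{k+1}+\Big(\frac{r-2}{4}+\psi\Big)\omega^2$$
on $\Sigma\times T^{r-1}\times Q$ is Ricci-flat. Its holonomy algebra is $(\so(r)\oplus\h_Q)\zr\Real^n$, where $n=r+\dim Q$.

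If $Q=T^{n-1}$, $n\geq2$, then the metric $2dudv+dx^2+h_Q+\psi\,\omega^2$ on $\Sigma\times Q$ is Ricci-flat and has the holonomy algebra $\Real^n$.
\end{proposition}

{\it Proof.} We work on the universal covering. The first metric has the form \eqref{Br} with $u$-independent data, where $h$ is the product of $\Real^r$ and $Q$, and
$$A=e^{-x}\sum_{k=2}^{r-1}\cos y_k\,dy_{k+1},\qquad H=e^{-2x}\Big(\frac{r-2}{4}+\psi\Big).$$
The coefficients of $A$ are harmonic and $\dv A=0$, so \eqref{E1} holds. Next,
$$F=-e^{-x}\sum_{k=2}^{r-1}(\cos y_k\,dx+\sin y_k\,dy_k)\wedge dy_{k+1},\qquad |F|^2=2(r-2)e^{-2x}.$$
The function $e^{-2x}\psi$ is harmonic. Hence $\Delta H=(r-2)e^{-2x}=\frac12|F|^2$, which is \eqref{E2}.

The connection on $S$ is $\nabla^h+\frac12du\otimes F$, so $\h\subset\so(r)\oplus\h_Q$. Parallel transport along $Q$ gives $\h_Q\subset\h$. Parallel transport along $\Real^r$ is trivial, and $R^S(\partial_x,\partial_u)=-\frac12F$. Therefore $\h$ contains all values of $F$. These span the elements $dx\wedge dy_{k+1}$ and $dy_k\wedge dy_{k+1}$, $2\leq k\leq r-1$, which generate $\so(r)$. Thus $\h=\so(r)\oplus\h_Q$.

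Suppose that $\g\neq\h\zr\Real^n$, and let $Z$ be as in Lemma \ref{lemsplit}. It is $\Real^r$, one of the $TQ_i$, or a constant line tangent to the torus $T^{n_0}$. The first case is excluded by Lemma \ref{lemsplit}(c), since $h$ is flat on $\Real^r$. Without the term $\psi\omega^2$ the metric is a product with the factor $Q$. This term adds $-\frac12\Hess(e^{-2x}\psi)$ to the form $R(\cdot,q,q,\cdot)$ on $\ell^\perp$. So, for $z$ tangent to $Q$,
$$R(z,q,q,\partial_x)=e^{-2x}d\psi(z).$$
In each of the two remaining cases this is not identically zero on $Z$, which contradicts Lemma \ref{lemsplit}(a).

For the second metric $A=0$ and $H=e^{-2x}\psi$ is harmonic. It is Ricci-flat and $\h=0$. If $\g\neq\Real^n$, Lemma \ref{lemsplit}(b) gives a constant vector $w\neq0$ with $\Hess H(w,\cdot)=0$. Then $-2\partial_wH=\Hess H(w,\partial_x)=0$. This is impossible, since the functions $\psi$ and $\sin2z_j$ are linearly independent. \qed

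\medskip

Choosing the $Q_i$ by $(*)$, we obtain part 2 of Theorem \ref{th2} for $\h=0$ and for $\h$ with exactly one generic summand. If $Q$ is a point, the first metric is \eqref{intro}.

The field $\partial_v$ does not descend to $\Sigma$, only the line spanned by it does. The second metric of Proposition \ref{propsol} is locally a pp-wave and not a plane wave. Thus, in the theorem of \cite{LS} quoted in the introduction, the parallel vector field has to be global.

\subsection{Metrics on circle bundles}

Now let $\h\neq0$ be admissible without generic summands. We combine circle bundles, as in \cite{Larz}, with curves of Ricci-flat metrics, as in \cite{AKM}. The curvature of the bundle and the velocity of the curve enter \eqref{E2} with opposite signs, and we make them cancel on average.

Let $Q=Q'\times T^{n_0}$, $Q'=Q_1\times\cdots\times Q_s$, where $Q_i$ is the manifold given by $(*)$ for $\h_i$. Let $h'_t$ be the product of the loop on $Q_1$ and of fixed metrics on the other $Q_i$. Choose a positive non-constant periodic function $\rho(t)$, and put
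$$h_t=c(t)h'_t+\rho(t)^2\sum_jdz_j^2,$$
where $c(t)>0$ is chosen so that the volume of $h_t$ is constant. Decompose
$$\partial_th_t=L_{X_t}h_t+\sigma_t,\qquad\dv\sigma_t=0 .$$
The field $X_t$ is taken tangent to $Q'$ and independent of $z$. It is unique, because $Q'$ has no Killing fields. Since the metrics are Ricci-flat and have the same volume, $\tr\sigma_t=0$ \cite[12.30]{Besse}. By $(*)$, $\sigma_t\neq0$ for each $t$.

Let $\pi:\Pi\to Q$ be a principal circle bundle pulled back from $Q'$ whose real Euler class is non-zero on each $Q_i$. Choose a smooth loop of connection forms $\beta_t$, also pulled back from $Q'$, whose curvature forms $F_t$ are $h_t$-harmonic. Both $\sigma_t$ and $F_t$ are non-zero, and a change of the parameter multiplies $\sigma_t$ by a positive number. Hence there is a new parameter $u\in\Real/T\Z$ for which
$$\int_Q|\sigma_u|^2=\int_Q|F_u|^2\qquad\text{for all }u .$$
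From now on $X_u$ and $\sigma_u$ refer to this parameter. Let $H_u$ be the solution with mean value zero of
\begin{equation}\label{Hu}\Delta H_u=\tfrac12|F_u|^2-\tfrac12|\sigma_u|^2+2\dv(\dot\beta_u-i_{X_u}F_u).\end{equation}
It exists because the right-hand side has integral zero. It is smooth and periodic in $u$, and it does not depend on $z$.

\begin{proposition}\label{propcircle} The metric
$$g=2\beta_u\,du+H_u\,du^2+h_u(d\pi+X_u\,du,\ d\pi+X_u\,du)$$
on $\Pi\times\Real/T\Z$ is Ricci-flat. The generator $p$ of the circle action is parallel and light-like, and the holonomy algebra is $\h\zr\Real^n$.
\end{proposition}

{\it Proof.} Pull $g$ back to $\Pi\times\Real$ by the flow of the $\beta_u$-horizontal lift of $-X_u$. In a local trivialization of $\Pi$ the result has the form \eqref{Br}, and its $\dot h$, $F$ and $\dot A$ are the pull-backs of $\sigma_u$, $F_u$ and $\dot\beta_u-i_{X_u}F_u$. In particular $p$ is parallel. Equations \eqref{E1} hold because $F_u$ is harmonic and $\sigma_u$ is trace-free and divergence-free. Equation \eqref{E2} is \eqref{Hu}.

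The holonomy algebra of $S=\pi^*TQ$ contains the holonomy algebra $\h$ of $h_u$. To prove the opposite inclusion, consider the subbundle $E\subset S^{\otimes k}$ spanned by the $h_u$-parallel tensors. It is smooth, since the dimension of the space of these tensors does not depend on $u$. Let $\tau$ be a section of $E$ given, locally in $u$, by a smooth family of parallel tensors. Then $\nabla\tau=du\otimes\tau'$, and the Ricci identity gives
$$R^S(X,Y)\tau=0,\qquad \nabla_X\tau'=R^S(X,q)\tau\qquad(X,Y\in\ell^\perp).$$
Since $R(p,\cdot)=0$, the section $\tau'$ is a family of tensors on $Q$. Let $e_i\in\ell^\perp$ project to an orthonormal basis of $S$. The rough Laplacian of $\tau'$ on $(Q,h_u)$ equals
$$\sum_i(\nabla_{e_i}R^S)(e_i,q)\tau+\sum_iR^S(e_i,\nabla_{e_i}q)\tau .$$
The first sum vanishes because $\dv R=0$ and $R(p,\cdot)=0$. The second vanishes because $\nabla_{e_i}q\in\ell^\perp$. As $Q$ is closed, $\tau'$ is $h_u$-parallel. So $E$ is parallel and flat, and the holonomy algebra of $S$ annihilates all tensors fixed by the holonomy group of $h_u$. A compact linear group is the common stabilizer of its invariant tensors. Hence the holonomy algebra of $S$ is $\h$.

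Suppose that $\g\neq\h\zr\Real^n$, and apply Lemma \ref{lemsplit} to the universal covering. Assume first that $Z=TQ_i$. Two parallel lifts of $Z$ differ by a parallel map $Z\to\ell$, which must be zero. So $D$ is unique and descends to $\Pi\times\Real/T\Z$. It is integrable and invariant under the flow of $p$. Thus it is a flat connection on the restriction of $\Pi$ to $Q_i$, contrary to the choice of the Euler class.

In the remaining case $Z$ is a line tangent to $T^{n_0}$. The metric $g$ is a warped product with the fibre $T^{n_0}$ and the warping function $\rho(u)$, so $R(z,q)q=-(\ddot\rho/\rho)z$ for $z$ tangent to the fibre. A non-constant periodic function is not affine, and we get a contradiction with Lemma \ref{lemsplit}(b). \qed

\medskip

The metric of Proposition \ref{propcircle} is geodesically complete by \cite{MZ}. This finishes the proof of parts 2 and 3 of Theorem \ref{th2}.

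\section{Vanishing of the curvature of the isotropic line}\label{secproof}

Here we prove Theorem \ref{th1}. Suppose that $\g$ preserves an isotropic line and acts on it by a non-zero character. Distinct isotropic lines are not orthogonal, so the characters of two invariant isotropic lines are opposite. Consequently there are at most two invariant isotropic lines with a non-zero character. The holonomy group permutes them. After passing to a finite covering, we may assume that $M$ is oriented and that our line extends to an oriented parallel distribution $\ell$. Its curvature $\varphi$ is not identically zero.

The next two statements show that this is impossible. The last assertion of Theorem \ref{th1} then follows from Lemma \ref{lemphi}, applied on the universal covering, since $\Lambda=\lambda$.

\begin{lemma}\label{lemint} If $M$ is closed and $\dv R=0$, then $\lambda=0$.\end{lemma}

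{\it Proof.} By Lemma \ref{lemphi}, $(\nabla_ZR)(X,Y)p=(\nabla_Z\varphi)(X,Y)p$, so $\varphi$ is co-closed. It is also exact, since $\ell$ has a global nowhere vanishing section. Hence $0=\int_Mg(\varphi,\varphi)=-\int_M\lambda^2$. \qed

\begin{proposition}\label{propflat} If $M$ is closed and $\lambda=0$, then $\varphi=0$.\end{proposition}

The rest of the section is the proof of this proposition. Since $\lambda=0$, the form $\varphi$ is a section of the parallel bundle $\ell\wedge\ell^\perp\simeq\ell\otimes S$. All its covariant derivatives take values in this bundle, on which the endomorphisms from $\ell\wedge\ell^\perp$ act trivially. The equation $d\varphi=0$ now shows that $\nabla_p\varphi=0$ and that the form
$$\B(x,z)=(\nabla_x\varphi)(z,q),\qquad x,z\in\ell^\perp,$$
is symmetric. We will first prove that $\B=0$.

Assume that the open set $U=\{\varphi\neq0\}$ is not empty. From now on $p$ denotes the unique positive section of $\ell$ over $U$ for which
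$$\varphi=p\otimes e,\qquad e\in\Gamma(S|_U),\qquad |e|=1 .$$
The equality $\nabla_p\varphi=0$ gives $\theta(p)=0$, that is, $\nabla_pp=0$ and $\dv p=0$. It also shows that $U$ is a union of leaves of $\ell$. The field $p$ is bounded with respect to any Riemannian metric on $M$. Therefore {\it the flow of $p$ is complete on $U$ and preserves its finite volume}.

The tensors $\alpha$ and $\Phi$ are parallel along this flow. So is $\theta$, because $(\nabla_p\theta)(X)=\varphi(p,X)-\theta(\nabla_Xp)=0$. For any tensor field $T$ on $U$, the Ricci identity and \eqref{Rp} give
\begin{equation}\label{comm}\nabla_p(\nabla T)=\nabla(\nabla_pT)-\theta\otimes\nabla_pT+\alpha\otimes(\Phi\cdot T).\end{equation}
In particular,
\begin{equation}\label{pphi}\nabla_p(\nabla\varphi)=0,\qquad\nabla_p(\nabla^2\varphi)=\alpha\otimes(\Phi\cdot\nabla\varphi).\end{equation}
The second Bianchi identity, \eqref{Rp} and \eqref{comm} yield
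\begin{align}
(\nabla_pR)(X,Y,\cdot,\cdot)&=\alpha(Y)\nabla_X\varphi-\alpha(X)\nabla_Y\varphi,\label{pR}\\
(\nabla_p\nabla R)(W;X,Y,\cdot,\cdot)&=\alpha(Y)\nabla^2_{W,X}\varphi-\alpha(X)\nabla^2_{W,Y}\varphi+\alpha(W)(\Phi\cdot R)(X,Y,\cdot,\cdot).\label{pnR}
\end{align}
These formulas show that $(\nabla_p)^3$ annihilates each of the tensors
\begin{equation}\label{list}\nabla\varphi,\qquad\nabla^2\varphi,\qquad R,\qquad\nabla R.\end{equation}

The next lemma says that $p$ satisfies the first integrability conditions for being the value of a Killing field. The idea of deriving such conditions from recurrence and an algebraic group action goes back to Gromov \cite{Gromov}.

\begin{lemma}\label{lemrec} At almost every point of $U$ there is a vector $\kappa\in\ell^\perp$ such that
\begin{equation}\label{Kill}\nabla_pT=(p\wedge\kappa)\cdot T\end{equation}
for all the tensors $T$ in \eqref{list}.
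\end{lemma}

{\it Proof.} Consider the frames $p,e_1,\dots,e_n,q$ over $U$, where $p$ is our normalized field and $e_1,\dots,e_n$ are orthonormal and orthogonal to $p$ and $q$. They form a principal bundle with the group ${\rm O}(n)\zr N$, where $N=\exp(p\wedge\Real^n)$. Parallel transport along the flow of $p$ preserves this bundle.

For a frame $b$, let $\xi(b)$ be the vector formed by the components of $T$, $\nabla_pT$ and $(\nabla_p)^2T$, for all $T$ in \eqref{list}. It belongs to a fixed vector space $\mathcal W$. If $b(t)$ is parallel along an orbit, then $\xi(b(t))=e^{tE}\xi(b(0))$, where $E$ is the nilpotent shift $(T_0,T_1,T_2)\mapsto(T_1,T_2,0)$. The operator $E$ commutes with the structure group. Thus $G=N\times\Real$ acts on $\mathcal W$ by unipotent transformations. The orbits of such an action are closed \cite[Theorem 3.1.4]{CG}, and the stabilizers are connected.

By the Poincar\'e recurrence theorem, almost every point of $U$ returns arbitrarily close to itself at some times $t_j\to\infty$. Let $b$ be a frame at such a point, and put $\xi=\xi(b)$. Since ${\rm O}(n)$ is compact, there are $n_j\in N$ such that the sequence $n_je^{t_jE}\xi$ is bounded.

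Suppose that the stabilizer $G_\xi$ is contained in $N$. Then the projection $G\to\Real$ induces a continuous function on the closed orbit $G\xi\simeq G/G_\xi$. This function takes the unbounded values $t_j$ on a bounded sequence, which is impossible. Hence the Lie algebra of $G_\xi$ contains an element $E-p\wedge\kappa$. This is \eqref{Kill}. \qed

\begin{lemma}\label{lemB} We have $\nabla_X\varphi=0$ for all $X\in\ell^\perp$.\end{lemma}

{\it Proof.} Let $\mathcal N\subset\ell^\perp$ be the nullity of the restriction of $R$ to $\ell^\perp$. It is a smooth subbundle over an open dense subset of $U$. By continuity, it suffices to prove that $\B=0$ at those points of this subset where Lemma \ref{lemrec} applies.

Fix such a point and a vector $q$. We may take $\kappa$ orthogonal to $q$. The endomorphism $K=p\wedge\kappa$ satisfies
$$Kq=\kappa,\qquad Kx=-g(\kappa,x)p .$$
Here and below $x,y,z$ are arbitrary vectors in $\ell^\perp$. If $\kappa=0$, then $\nabla_pR=0$, and $\B=0$ by \eqref{pR}. So let $\kappa\neq0$.

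Evaluate \eqref{Kill} for $T=\nabla\varphi$ with $q$ in the derivative slot, and for $T=\nabla^2\varphi$ with $(x,q)$ in the derivative slots. By \eqref{pphi} we get
\begin{equation}\label{k1}\nabla_\kappa\varphi=0,\qquad\nabla^2_{x,\kappa}\varphi=0 .\end{equation}
In particular, $\B(\kappa,\cdot)=0$.

Let $T$ be $R$ or $\nabla_qR$. By Lemma \ref{lemphi}, $T(p,q,y,z)=0$ and $T(x,q,p,z)=0$. So for every $w$ orthogonal to $p$ and $q$,
\begin{equation}\label{act}((p\wedge w)\cdot T)(x,q,y,z)=-T(x,w,y,z).\end{equation}
By \eqref{pR}, $(\nabla_pR)(x,q,y,z)=0$. Hence \eqref{Kill} for $T=R$ gives $R(x,\kappa,y,z)=0$, that is, $\kappa\in\mathcal N$.

Extend $\kappa$ to a local section of $\mathcal N$, and extend $x$ and $z$ to sections of $\ell^\perp$. Differentiate the identity $R(x,\kappa,z,\kappa)=0$ in the direction $q$. Each term in which an argument is differentiated still contains $\kappa$ and has all its arguments in $\ell^\perp$. Therefore
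\begin{equation}\label{k2}(\nabla_qR)(x,\kappa,z,\kappa)=0 .\end{equation}

Next evaluate \eqref{Kill} for $T=\nabla R$ on $(q;x,q,z,\kappa)$. By \eqref{pnR}, the left-hand side equals
$$(\nabla^2_{q,x}\varphi)(z,\kappa)+(\Phi\cdot R)(x,q,z,\kappa).$$
The first term is zero because $z,\kappa\in\ell^\perp$. The second is zero by \eqref{act}, because $\kappa\in\mathcal N$. By \eqref{act} again, the right-hand side equals $-(\nabla_\kappa R)(x,q,z,\kappa)-(\nabla_qR)(x,\kappa,z,\kappa)$. In view of \eqref{k2}, both terms vanish. The second Bianchi identity for the vectors $x,\kappa,q$ now gives
\begin{equation}\label{k3}(\nabla_xR)(\kappa,q,z,\kappa)=0 .\end{equation}

Finally, evaluate \eqref{Kill} for $T=\nabla R$ on $(x;\kappa,q,z,q)$. The left-hand side is $(\nabla^2_{x,\kappa}\varphi)(z,q)$, which is zero by \eqref{k1}. On the right we apply $K$ to each of the five arguments in turn. The third term vanishes by skew-symmetry, and \eqref{Rp} and \eqref{pR} give
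$$0=g(\kappa,x)\B(\kappa,z)+|\kappa|^2\B(x,z)+g(\kappa,z)\B(x,\kappa)-(\nabla_xR)(\kappa,q,z,\kappa).$$
By \eqref{k1} and \eqref{k3}, this reduces to $|\kappa|^2\B(x,z)=0$.

Thus the assertion holds on the closure of $U$. Outside the closure it is trivial. \qed

\medskip

{\it Proof of Proposition \ref{propflat}.} By Lemma \ref{lemB}, $U$ is a union of leaves of $\ell^\perp$, and both $p$ and $e$ are parallel along these leaves. Hence $\theta=f\alpha$ for a smooth function $f$ on $U$. Then $d\alpha=\theta\wedge\alpha=0$ and $\varphi=df\wedge\alpha$. This means that $Y=-\grad f$ lies in $\ell^\perp$ and projects to $e$. In particular,
$$Y(f)=-1 .$$
The symmetric operator $\nabla Y$ maps $TM$ into $\ell^\perp$, so it annihilates $p$. It maps $\ell^\perp$ into $\ell$, because $e$ is parallel along the leaves. Thus it is nilpotent, and $\dv Y=0$. Moreover, $[p,Y]=\nabla_pY-\theta(Y)p=0$.

We claim that $Y$ is complete on $U$. Fix a smooth complement of $\ell$ in $\ell^\perp$ over the whole of $M$, and let $Y_0$ be the lift of $e$ to this complement. The field $Y_0$ is bounded and tangent to the leaves of $\ell^\perp$, so it is complete on $U$. We have $Y=Y_0+cp$ with a smooth function $c$ on $U$. Let $\phi_s$ be the flow of $p$; it preserves $Y$. If $\gamma$ is an integral curve of $Y_0$, then
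$$t\mapsto\phi_{s(t)}(\gamma(t)),\qquad s(t)=\int_0^tc(\gamma(\tau))\,d\tau,$$
is an integral curve of $Y$ defined for all $t$. This proves the claim.

The flow of $Y$ preserves volume and decreases $f$ at unit speed. So the disjoint sets $\{k\leq f<k+1\}$, $k\in\Z$, all have the same volume. Their union $U$ has finite positive volume, a contradiction. Hence $U$ is empty. This proves Proposition \ref{propflat} and Theorem \ref{th1}. \qed

\end{document}
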